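\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assume}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Accumulation points of roots in arbitrary signature]
{Accumulation points of roots for Coxeter groups of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\bf 2020 Mathematics Subject Classification:} Primary 20F55; Secondary 17B22, 51F15.}

\begin{abstract}
We describe the set of accumulation points of normalized roots of an irreducible Coxeter group of finite rank, with no assumption on the signature. Hohlweg, Labb\'e and Ripoll conjectured that this set is what remains of the isotropic quadric after removing the orbit of its part outside the simplex of simple roots. This was known for signature $(n-1,1)$. We prove it for the classical geometric representation of every irreducible Coxeter group, and more generally whenever there is no arithmetic resonance among commuting dihedral parabolic subgroups. In the resonant case we identify the further open sets that must be removed. This gives a necessary and sufficient condition for the conjecture, and a counterexample of the smallest possible rank, which is five.
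\end{abstract}

\maketitle

\section{Introduction}

The roots of an infinite Coxeter group escape to infinity, and their directions accumulate on the isotropic cone of the invariant bilinear form. If the form has signature $(n-1,1)$, the group acts on a hyperbolic space, and the set of accumulation points is a Kleinian limit set \cite{hpr}. In other signatures the isotropic cone can contain planes, and this picture is lost. The purpose of this paper is to decide, in every signature, which isotropic directions are limits of roots.

Let $V$ be a real vector space with a basis $\Delta$ of cardinality $n$. Let $B$ be a symmetric bilinear form on $V$ such that $B(\alpha,\alpha)=1$ for $\alpha\in\Delta$ and
$$B(\alpha,\beta)\in(-\infty,-1]\cup\{-\cos(\pi/m): m\in\Z_{\geq2}\}$$
for distinct $\alpha,\beta\in\Delta$. The reflections $s_\alpha(v)=v-2B(v,\alpha)\alpha$, $\alpha \in \Delta$, generate a Coxeter group $W$. With $\Phi=W\Delta$, the pair $(\Phi,\Delta)$ is a \emph{based root system}. It is \emph{irreducible} if $\Delta$ is not the union of two nonempty orthogonal subsets. The \emph{classical geometric representation} of \cite{hum} is the case where all $B(\alpha,\beta)\geq-1$.

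Write $|v|_1$ for the sum of the coordinates of $v$. We regard $\{v:|v|_1=1\}$ as an affine chart of the projective space of $V$, and we write $\widehat v$ for the point defined by $v\neq0$. The projective action of $W$ is denoted by a dot. Let $Q=\{v:B(v,v)=0\}$, let $\widehat Q$ be the corresponding projective quadric, and let $E$ be the set of accumulation points of $\widehat\Phi$. The set $E$ is $W$-invariant and lies in $\widehat Q\cap\conv(\Delta)$ \cite{hlr}. It is therefore contained in
$$F:=\widehat Q\setminus W\cdot D,\qquad\text{where } D=\widehat Q\setminus\conv(\Delta).$$
By results of Dyer \cite{dyer}, $F=\widehat Q\cap\conv(E)$; see Lemma \ref{F}.

\begin{conj}[{\cite[Section 3.2]{hlr}; see also \cite[Section 4]{dhr}}]\label{conj}
For an irreducible based root system, $E=F$.
\end{conj}

For signature $(n-1,1)$, this is the main theorem of Higashitani, Mineyama and Nakashima \cite[Theorem 1.2]{hmn}. It was obtained independently by Dyer, Hohlweg and Ripoll \cite[Theorem 4.10]{dhr}. The latter authors also proved in every signature that $W$ acts minimally on $E$, and they settled the related \cite[Conjecture 3.9]{hlr}. They left Conjecture \ref{conj} open in general, and to our knowledge it has remained so.

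The answer involves the following notions. A \emph{hyperbolic edge} is a subset $\sigma=\{\alpha,\beta\}$ of $\Delta$ with $B(\alpha,\beta)<-1$. We fix an order on each hyperbolic edge, and define its \emph{length} $\ell_\sigma>0$ and an isotropic vector $p_\sigma$ by
$$B(\alpha,\beta)=-\cosh\ell_\sigma,\qquad p_\sigma=e^{\ell_\sigma/2}\alpha+e^{-\ell_\sigma/2}\beta .$$
A \emph{family} is a set $\Sigma$ of pairwise orthogonal hyperbolic edges. It is \emph{resonant} if the numbers $1/\ell_\sigma$, $\sigma\in\Sigma$, are linearly dependent over $\mathbb Q$. Put
$$\T_\Sigma=\R^\Sigma\Big/\;\overline{\R(1,\dots,1)+\textstyle\bigoplus_{\sigma\in\Sigma}2\ell_\sigma\Z}.$$
This is a compact torus. By Kronecker's theorem, it is a point if and only if $\Sigma$ is not resonant. If $B(v,p_\sigma)\neq0$ for all $\sigma\in\Sigma$, the \emph{phase} of $v$ is
$$\theta_\Sigma(v)=\bigl(\log|B(v,p_\sigma)|\bigr)_{\sigma\in\Sigma}\in\T_\Sigma .$$
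It depends only on $\widehat v$. Let $\Theta_\Sigma\subset\T_\Sigma$ be the closure of the set of phases of roots. Let $D_\Sigma$ be the open subset of $\widehat Q$ on which $\theta_\Sigma$ is defined and takes values outside $\Theta_\Sigma$.

Our main result is the following.

\begin{thm}\label{main}
Let $(\Phi,\Delta)$ be an irreducible based root system of any rank and any signature.
\begin{itemize}
\item[(a)] If there is no resonant family, then $E=F$. In particular, $E=F$ for the classical geometric representation of every irreducible Coxeter group of finite rank.
\item[(b)] In general,
$$E=\widehat Q\setminus W\cdot\Bigl(D\cup\bigcup_{\Sigma\ \mathrm{resonant}}D_\Sigma\Bigr).$$
Moreover, $E=F$ if and only if $\Theta_\Sigma=\T_\Sigma$ for every resonant family $\Sigma$.
\end{itemize}
\end{thm}

Both alternatives occur in the resonant case.

\begin{thm}\label{examples}
\begin{itemize}
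\item[(a)] There is an irreducible based root system of rank $5$ and signature $(3,2)$, with $2B$ integral, for which $E\neq F$. Thus Conjecture \ref{conj} is false.
\item[(b)] There is an irreducible based root system with a resonant family for which $E=F$.
\end{itemize}
\end{thm}

When the conjecture fails, it fails only by a bounded amount.

\begin{thm}\label{bounded}
Let $(\Phi,\Delta)$ be irreducible. Let $\lambda$ be the largest of the numbers $e^{2\ell_\sigma}$, or $\lambda=1$ if there is no hyperbolic edge. For each $x\in F$ there is $y\in\R_{>0}E$ such that $y-x$ and $\lambda x-y$ lie in the convex cone generated by $E$. In particular, $E$ meets the relative interior of every nonempty face of $\conv(E)$ contained in $\widehat Q$.
\end{thm}

\begin{rem}
A resonant family has at least two edges, and two orthogonal hyperbolic edges span a subspace of signature $(2,2)$. Hence Theorem \ref{main} (a) applies in signature $(n-1,1)$, where it recovers \cite[Theorem 1.2]{hmn}. It also applies whenever $n\leq4$, so the rank in Theorem \ref{examples} (a) is minimal. For a fixed Coxeter group, it applies to all forms $B$ outside a countable union of hypersurfaces. We do not give a closed formula for $\Theta_\Sigma$ in the resonant case. The two examples in Theorem \ref{examples} have the same edge lengths, so $\Theta_\Sigma$ is not determined by these lengths.
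\end{rem}

\begin{rem}
Several ideas are borrowed. Section \ref{degeneration} is modelled on the theory of measured foliations: we imitate a Teichm\"uller ray, the degeneration of flat surfaces into thick parts and cylinders, and Masur's criterion for unique ergodicity \cite{masur}. Lemma \ref{lengths} is an elementary instance of the non-arithmeticity of length spectra (cf.\ \cite{benoist}). Commuting dihedral subgroups were used in \cite[Section 5]{hlr} to produce unexpected points of $E$ on a face of $\conv(\Delta)$. They were also used by Chen and Labb\'e \cite[Example 3.11]{cl} to produce isotropic limit directions outside $E$; that is a different question, since limit directions need not lie in $\conv(E)$.
\end{rem}

The paper is organized as follows. Section \ref{prelim} collects the known results that we use and the basic properties of phases. In Section \ref{split} we treat sums of accumulation points of mutually orthogonal parabolic subsystems. In Section \ref{degeneration} we show that a point of $F\setminus E$ is a limit of translates of points with smaller support. Theorems \ref{main} and \ref{bounded} follow by induction in Section \ref{general}, and Theorem \ref{examples} is proved in Section \ref{sec:examples}.

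\section{The imaginary cone and phases}\label{prelim}

Two distinct simple roots are \emph{adjacent} if they are not orthogonal. The words ``connected'' and ``component'' refer to the resulting graph. For $I\subset\Delta$, let $V_I$, $W_I$, $\Phi_I$ and $E_I\subset E$ be the span, the group, the root system and the accumulation set attached to $I$. A connected set $I$ is \emph{finite} if $B$ is positive definite on $V_I$, \emph{affine} if $B$ is positive semidefinite and degenerate on $V_I$, and \emph{indefinite} otherwise. For $v=\sum_\alpha v_\alpha\alpha$ we put $v_I=\sum_{\alpha\in I}v_\alpha\alpha$. Let $V^+$ be the cone of vectors with nonnegative coordinates. Every root lies in $V^+$ or in $-V^+$.

If $\Delta$ is finite or affine in this sense, then $E=\widehat Q$ is empty or a single point \cite{hlr}, and there is no hyperbolic edge. Theorems \ref{main} and \ref{bounded} are then trivial. So we make the following assumption.

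\begin{assume}
From now on, $\Delta$ is connected and indefinite.
\end{assume}

By the Perron--Frobenius theorem there is $o\in V^+$ with $B(o,\alpha)<0$ for all $\alpha\in\Delta$ (see \cite[Lemma 2.4]{dhr}). We put
$$h(v)=-B(o,v),\qquad \|v\|=\sum_{\alpha\in\Delta}|v_\alpha|\,h(\alpha).$$
Then $\|v\|=|h(v)|$ for $v\in\pm V^+$, and in particular for roots. Bounded subsets of $V$ contain only finitely many roots \cite[Theorem 2.7]{hlr}.

\subsection{The imaginary cone}
For $I\subset\Delta$, define
\begin{gather*}
\cC_I=\{v\in V_I: wv\in V^+\text{ for all }w\in W_I\},\qquad \cE_I=\R_{>0}E_I\cup\{0\},\\
\cK_I=\{v\in V_I\cap V^+: B(v,\alpha)\leq0\text{ for all }\alpha\in I\}.
\end{gather*}
We omit the index when $I=\Delta$. The cones $\cC_I$ and $\cE_I$ are closed and $W_I$-invariant. We use the following results of Dyer and of Dyer, Hohlweg and Ripoll.

\begin{prop}\label{known}
Let $I\subset\Delta$.
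\begin{itemize}
\item[(i)] The cone $\cC_I$ is the convex hull of $\cE_I$ and contains $\cK_I$. Moreover, $B(u,v)\leq0$ for all $u,v\in\cC_I$ {\rm(\cite[Proposition 3.2, Theorems 5.1 and 5.4]{dyer}; see \cite[Section 2.2]{dhr})}.
\item[(ii)] If $I$ is connected, then every $W_I$-orbit in $E_I$ is dense in $E_I$ {\rm(\cite[Theorem 3.1 (b)]{dhr})}.
\item[(iii)] If $I$ is connected and indefinite and $|I|\geq3$, then every nonempty relatively open subset of $E_I$ spans $V_I$ {\rm(\cite[Section 6]{dhr})}.
\end{itemize}
\end{prop}

By (i), every extreme ray of $\cC$ lies in $\cE$, and $\cC_I=\cC\cap V_I$. Also, $\cC_I$ is the orthogonal sum of the cones $\cC_J$, where $J$ runs over the components of $I$. So $x\in\cC_I$ is isotropic if and only if every $x_J$ is isotropic. If $J$ is of finite type, then $\cC_J=\{0\}$. In the situation of (iii), every nonempty open subset of $E_I$ contains a point outside any given finite union of proper subspaces of $V_I$.

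We also need some standard facts on affine systems (cf.\ \cite[Sections 2.6 and 6.5]{hum}). A connected set $J$ is affine if and only if some nonzero $\delta_J\in V_J\cap V^+$ is orthogonal to $J$. In that case $\delta_J$ has support $J$, it spans the radical of $B$ on $V_J$, and $\cC_J=\cE_J=\R_{\geq0}\delta_J$. Moreover, for each $\alpha\in J$ there is $c>0$ such that
\begin{equation}\label{affroots}
\alpha+mc\,\delta_J\in\Phi_J\qquad\text{for all }m\in\Z .
\end{equation}

\begin{lem}\label{F}
We have $F=\{\widehat x:x\in\cC\cap Q,\ x\neq0\}=\widehat Q\cap\conv(E)$.
\end{lem}
\begin{proof}
A point of $F$ is represented by a nonzero $x\in Q\cap V^+$ with $Wx\subset V^+\cup(-V^+)$. An isotropic $v\in V^+\setminus\{0\}$ is not a multiple of a simple root, so $s_\alpha v$ has a positive coordinate for every $\alpha\in\Delta$. By induction on word length, $Wx\subset V^+$. The converse is clear, and the second equality is Proposition \ref{known} (i).
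\end{proof}

\subsection{Hyperbolic pairs and phases}
A \emph{hyperbolic pair of length $\ell>0$} is a pair of positive roots $\alpha,\beta$ with $B(\alpha,\beta)=-\cosh\ell$. For such a pair, put
$$p=e^{\ell/2}\alpha+e^{-\ell/2}\beta,\qquad q=e^{-\ell/2}\alpha+e^{\ell/2}\beta,\qquad g=s_\beta s_\alpha .$$
The vectors $p$ and $q$ are isotropic, $B(p,q)<0$, and
\begin{equation}\label{swap}
s_\alpha p=e^{-\ell}q,\quad s_\alpha q=e^{\ell}p,\quad s_\beta p=e^{\ell}q,\quad s_\beta q=e^{-\ell}p .
\end{equation}
Thus $gq=e^{2\ell}q$ and $gp=e^{-2\ell}p$, and $g$ fixes the orthogonal complement of $\{p,q\}$. For fixed $v\in V$ we get
\begin{equation}\label{power}
g^mv=e^{2m\ell}\,\frac{B(v,p)}{B(q,p)}\,q+O(1)\qquad(m\to+\infty).
\end{equation}
In particular $q\in\cE_I$ if $\alpha,\beta\in\Phi_I$, and likewise $p\in\cE_I$. For a hyperbolic edge $\sigma$ we write $p_\sigma,q_\sigma,g_\sigma$. The cone $\cE_\sigma$ is the union of the rays through $p_\sigma$ and $q_\sigma$.

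If $J$ runs over pairwise orthogonal subsets of $\Delta$ and $g_J\in W_J$, then
\begin{equation}\label{product}
\Bigl(\prod_Jg_J\Bigr)v=v+\sum_J(g_Jv-v),
\end{equation}
because $g_Jv-v\in V_J$ is fixed by the other factors.

\begin{lem}\label{theta}
For every family $\Sigma$, the set $\Theta_\Sigma$ is nonempty, and it is the closure of the set of phases of points of $E$.
\end{lem}
\begin{proof}
We may assume $\Sigma\neq\emptyset$. By continuity, phases of points of $E$ lie in $\Theta_\Sigma$. Conversely, let $\rho$ be a root whose phase is defined. For $\tau>0$ choose integers $m_\sigma$ with $0\leq 2m_\sigma\ell_\sigma-\tau<2\ell_\sigma$. By \eqref{power} and \eqref{product}, along some sequence $\tau\to\infty$ the vectors $e^{-\tau}\bigl(\prod_\sigma g_\sigma^{m_\sigma}\bigr)\rho$ converge to $v=\sum_\sigma c_\sigma q_\sigma$ with all $c_\sigma\neq0$. Then $\widehat v\in E$. The phase is continuous, and it is invariant under scaling and under each $g_\sigma$. Hence $\theta_\Sigma(v)=\theta_\Sigma(\rho)$.

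Finally, the phase is defined at some point of $E$. This follows from Proposition \ref{known} (iii) if $n\geq3$, and for $n=2$ we take $\widehat{q_\sigma}$.
\end{proof}

\section{A proof of Theorem \ref{main} : the case of split vectors}\label{split}

We call a vector $x$ \emph{split} if $x_J\in\cE_J$ for every component $J$ of its support. Split vectors lie in $\cC\cap Q$. To approximate a split vector by roots, we use \eqref{product} and make all the summands grow at the same rate. The next two lemmas show that only hyperbolic edges can obstruct this.

\begin{lem}\label{lengths}
Let $J$ be connected and indefinite with $|J|\geq3$, and let $\epsilon>0$. There are three hyperbolic pairs in $\Phi_J$, of lengths $\lambda_1,\lambda_2,\lambda_3$, with the following property. For every $m_0$, the set
$$\{2(m_1\lambda_1+m_2\lambda_2+m_3\lambda_3): m_i\in\Z,\ m_i\geq m_0\}$$
meets $[t,t+\epsilon]$ for all sufficiently large $t$.
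\end{lem}
\begin{proof}
Since $E_J$ spans $V_J$, there are $y,y'\in E_J$ with $B(y,y')<0$. Positive roots of large norm whose directions are close to $y$ and $y'$ form a hyperbolic pair. Let $\ell,p,q,g$ be its data. By Proposition \ref{known} (i) and (iii), some point of $E_J$ pairs negatively with both $p$ and $q$. Hence so does some positive root $\rho\in\Phi_J$.

Write $\rho=\xi q+\eta p+\rho'$ with $\rho'$ orthogonal to $p$ and $q$. Then $\xi,\eta>0$. Put $A=-\xi\eta B(p,q)>0$, so that $c:=B(\rho',\rho')=1+2A$. For large $m$, the roots $\rho$ and $g^m\rho$ form a hyperbolic pair, whose length $\ell_m$ satisfies
$$\cosh\ell_m=A(e^{2m\ell}+e^{-2m\ell})-c .$$
Therefore
$$\ell_m=2m\ell+\log(2A)-\frac cA\,e^{-2m\ell}+O(e^{-4m\ell}).$$
So $0<\ell_{m+1}-\ell_m-2\ell<\epsilon/2$ for some $m$. Take $(\lambda_1,\lambda_2,\lambda_3)=(\ell,\ell_m,\ell_{m+1})$.

The numbers $s=2(2\lambda_1+\lambda_2)$ and $s'=2\lambda_3$ satisfy $0<s'-s<\epsilon$. The numbers $is+js'$ with $i,j\geq0$ and $i+j=r$ divide $[rs,rs']$ into steps shorter than $\epsilon$. These intervals overlap for large $r$. Adding $2m_0(\lambda_1+\lambda_2+\lambda_3)$ gives the assertion.
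\end{proof}

\begin{lem}\label{flexible}
Let $J$ be a connected set that is not a hyperbolic edge. Let $y\in\cE_J$ and $v\in\cC$ satisfy $B(v,y)\neq0$. Then
$$\lim_{T\to\infty}\ \inf_{g\in W_J}\|T^{-1}gv-y\|=0 .$$
\end{lem}
\begin{proof}
Since $y\neq0$, the set $J$ is affine or indefinite. If it is affine, then $y\in\R_{>0}\delta_J$ and $d=-B(v,\delta_J)>0$. By \eqref{affroots}, $W_Jv$ contains the vectors
$$s_{\alpha+mc\delta_J}v=2m^2c^2d\,\delta_J+O(m).$$
The assertion follows because $(m+1)^2/m^2\to1$.

Suppose that $J$ is indefinite, so $|J|\geq3$. Fix $\epsilon>0$, and let $\lambda_i,p_i,q_i,g_i$ be the data of the three pairs in Lemma \ref{lengths}. By Proposition \ref{known} (ii) and (iii), the $W_J$-orbit of any nonzero vector of $\cE_J$ spans $V_J$. So there are $u_1,u_2,u_3\in W_J$ with
$$B(u_1q_2,p_1)\neq0,\qquad B(u_2q_3,p_2)\neq0,\qquad B(u_3v,p_3)\neq0 .$$
By (ii), there are also $u_0\in W_J$ and a positive multiple $y'$ of $u_0q_1$ with $\|y'-y\|<\epsilon$. By \eqref{power}, each operator $e^{-2m\lambda_i}g_i^m$ converges as $m\to\infty$, and
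$$e^{-2(m_1\lambda_1+m_2\lambda_2+m_3\lambda_3)}\,u_0g_1^{m_1}u_1g_2^{m_2}u_2g_3^{m_3}u_3v\longrightarrow\kappa y'$$
as $\min_im_i\to\infty$, with $\kappa\neq0$. The limit lies in $\cC$, so $\kappa>0$.

Choose $m_0$ such that the left side is within $\kappa\epsilon$ of $\kappa y'$ whenever all $m_i\geq m_0$. For all large $T$, Lemma \ref{lengths} gives such $m_i$ with $1\leq \kappa e^{2\sum m_i\lambda_i}/T\leq e^\epsilon$. The corresponding element $g\in W_J$ satisfies
$$\|T^{-1}gv-y\|\leq 2\epsilon e^\epsilon+(e^\epsilon-1)\|y\| .$$
Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{join}
Let $x\neq0$ be split, and let $\Sigma$ be the set of components of its support that are hyperbolic edges. Suppose that $x_\sigma\in\R_{>0}q_\sigma$ for all $\sigma\in\Sigma$ and that $\theta_\Sigma(x)\in\Theta_\Sigma$. Then $x\in\cE$.
\end{prop}

The phase condition is void if $\Sigma=\emptyset$. By \eqref{swap}, the condition on the $x_\sigma$ can always be arranged by reflections in the edges $\sigma$.

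\begin{proof}
This is clear if $n=2$, so let $n\geq3$. Fix $\epsilon>0$, and give $\T_\Sigma$ the metric induced by the maximum norm. By Lemma \ref{theta}, the points of $E$ whose phase is defined and is at distance less than $\epsilon$ from $\theta_\Sigma(x)$ form a nonempty open subset of $E$. For each component $J$ of the support of $x$ we have $B(o,x_J)<0$, so $x_J^\perp\neq V$. By Proposition \ref{known} (iii), our open set contains a point $v$ with $B(v,x_J)\neq0$ for all $J$.

In a compact group, every positive half-line of a one-parameter subgroup is dense in the closure of that subgroup. We apply this to $\R^\Sigma/\bigoplus2\ell_\sigma\Z$. We obtain arbitrarily large $T$, and integers $m_\sigma$, such that
$$e^{-\epsilon}<\frac{e^{2m_\sigma\ell_\sigma}}{T}\cdot\frac{B(v,p_\sigma)}{B(x,p_\sigma)}<e^{\epsilon}\qquad(\sigma\in\Sigma).$$
Here both pairings are negative, and $m_\sigma\to\infty$ as $T\to\infty$. Since $B(x,p_\sigma)=B(x_\sigma,p_\sigma)$, formula \eqref{power} gives
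$$\|T^{-1}g_\sigma^{m_\sigma}v-x_\sigma\|\leq(e^\epsilon-1)\|x_\sigma\|+o(1).$$
For each remaining component $J$, Lemma \ref{flexible} gives $g_J\in W_J$ with $T^{-1}g_Jv=x_J+o(1)$ for the same values of $T$. Let $g$ be the product of all these elements. By \eqref{product},
$$\|T^{-1}gv-x\|\leq(e^\epsilon-1)\|x\|+o(1).$$
Since $T^{-1}gv\in\cE$ and $\cE$ is closed, $x\in\cE$.
\end{proof}

\section{Degeneration of isotropic vectors}\label{degeneration}

This section is devoted to the following proposition, which is the inductive step in the proof of Theorem \ref{main}.

\begin{prop}\label{key}
Let $x\in\cC\cap Q$ be nonzero, and let $(T_k)$ be a sequence of positive numbers tending to $\infty$. After passing to a subsequence, there are orthogonal subsets $L,M\subset\Delta$, elements $w_k\in W$, and vectors $a\in\cC_M\cap Q$ and $z^k\in\cC_L$ with the following properties.
\begin{itemize}
\item[(i)] Every component of $L$ is affine.
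\item[(ii)] $T_k^{-1}w_k(a+z^k)\to x$.
\item[(iii)] $B(T_kw_k^{-1}x,v)\to B(a,v)$ for every $v\in V_M$.
\item[(iv)] If $x\notin\cE$, then for each $k$ some $W$-translate of $a+z^k$ has support different from $\Delta$.
\end{itemize}
\end{prop}

Throughout the section we pass to subsequences freely, and $C$ denotes constants independent of $k$.

\subsection{The construction}
For $w\in W$ and $\alpha\in\Delta$ with $w\alpha$ positive, we have
$$h(s_\alpha w^{-1}o)=h(w^{-1}o)+2h(w\alpha)h(\alpha).$$
Hence $h(w^{-1}o)$ tends to infinity with the word length of $w$. Since $Wx\subset V^+$, the function $h$ attains a minimum on the orbit of $T_kx+T_k^{-1}o\in\cC$, say at
$$u^k=\tilde w_k^{-1}(T_kx+T_k^{-1}o).$$
As $h(s_\alpha u^k)=h(u^k)-2B(u^k,\alpha)h(\alpha)$, minimality gives $u^k\in\cK$. Therefore
\begin{equation}\label{area}
\sum_{\alpha\in\Delta}u^k_\alpha\,|B(u^k,\alpha)|=-B(u^k,u^k)=2h(x)+T_k^{-2}h(o)\leq C .
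\end{equation}
We may assume that each coordinate $u^k_\alpha$ converges in $[0,\infty]$. Write $\Delta=L\sqcup M\sqcup N$, where the limit is $\infty$ on $L$, finite and positive on $M$, and $0$ on $N$.

\begin{lem}\label{thick}
The sets $L$ and $M$ are orthogonal, and every component of $L$ is affine. If $M\neq\Delta$, then $L\cup M\neq\Delta$.
\end{lem}
\begin{proof}
For $\alpha\in M$, both $u^k_\alpha$ and $B(u^k,\alpha)$ are bounded, by \eqref{area}. Hence $\sum_{\beta\neq\alpha}u^k_\beta|B(\alpha,\beta)|$ is bounded, and $\alpha$ has no neighbor in $L$.

Let $J$ be a component of $L$. Its neighbors outside $J$ lie in $N$. For $\alpha\in J$, \eqref{area} gives $B(u^k,\alpha)\to0$, and so $B(u^k_J,\alpha)\to0$. Any limit point of $u^k_J/\|u^k_J\|$ is thus a nonzero vector of $V_J\cap V^+$ orthogonal to $J$. So $J$ is affine. The last assertion holds because $\Delta$ is connected and not affine.
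\end{proof}

Let $w_k$ be the shortest element of the coset $\tilde w_kW_L$, so that $w_k\alpha$ is positive for $\alpha\in L$. Put
$$\pi_k=T_k^{-1}w_k,\qquad a^k=T_kw_k^{-1}x,\qquad b^k=T_k^{-1}w_k^{-1}o .$$
Then $a^k,b^k\in\cC$, and
\begin{equation}\label{identities}
\pi_ka^k=x,\qquad B(a^k,b^k)=-h(x),\qquad h(\pi_kv)=-B(b^k,v)\quad(v\in V).
\end{equation}
In particular $\|\pi_k\rho\|=|B(b^k,\rho)|$ for every root $\rho$, and $B(b^k,\alpha)<0$ for $\alpha\in L$.

The vector $a^k+b^k$ lies in $W_Lu^k$, so it has the same coordinates as $u^k$ outside $L$. Thus $a^k_N$ and $b^k_N$ tend to $0$, while $a^k_M$ and $b^k_M$ are bounded. We may assume that $a^k_M$ converges, and we define $a$ to be its limit.

\subsection{The affine components}
Fix a component $J$ of $L$, and write $\delta=\delta_J$ and $d(v)=-B(v,\delta)$. The form $d$ is a nonnegative combination of coordinates in $N$. So $d(a^k)$ and $d(b^k)$ are nonnegative and tend to $0$. Similarly, for $\alpha\in J$,
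\begin{equation}\label{local}
B(a^k-a^k_J,\alpha)\to0,\qquad B(b^k-b^k_J,\alpha)\to0 .
\end{equation}
Since $\sum_{\alpha\in J}\delta_\alpha|B(b^k,\alpha)|=d(b^k)$, we also have
\begin{equation}\label{small}
\|\pi_k\alpha\|=|B(b^k,\alpha)|\leq C\,d(b^k)\qquad(\alpha\in J).
\end{equation}
For $v\in V_J$, put $\mu(v)=\min_{\alpha\in J}v_\alpha/\delta_\alpha$. The vector $v-\mu(v)\delta$ lies in a coordinate hyperplane of $V_J$, and each such hyperplane meets the radical $\R\delta$ trivially. Hence
\begin{equation}\label{radical}
\|v-\mu(v)\delta\|\leq C\max_{\alpha\in J}|B(v,\alpha)|\qquad(v\in V_J).
\end{equation}

\begin{lem}\label{bJ}
We have $b^k_J\to0$.
\end{lem}
\begin{proof}
By \eqref{local}, \eqref{small} and \eqref{radical}, it suffices to show that $\min_{\alpha\in J}b^k_\alpha\to0$. Take a reduced expression $w_k=s_{\gamma_r}\cdots s_{\gamma_1}$, and apply $s_{\gamma_1},s_{\gamma_2},\dots$ successively to $b^k$. We end at $T_k^{-1}o$. The vector to which $s_{\gamma_i}$ is applied lies in $V^+$. It pairs positively with $\gamma_i$, because the root $s_{\gamma_r}\cdots s_{\gamma_i}\gamma_i$ is negative.

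Let $J'$ consist of $J$ and its neighbors. If no $\gamma_i$ lies in $J'$, then $b^k_J=T_k^{-1}o_J$. Otherwise, let $\gamma$ be the first $\gamma_i$ in $J'$, and let $v$ be the vector to which this reflection is applied. Then $v$ and $b^k$ have the same coordinates on $J'$. So $B(v,\alpha)=B(b^k,\alpha)<0$ for $\alpha\in J$, which shows that $\gamma\notin J$. Thus $\gamma\in N$, and $\gamma$ is adjacent to some $\alpha\in J$. Now
$$0<B(v,\gamma)\leq b^k_\gamma-|B(\alpha,\gamma)|\,b^k_\alpha .$$
In both cases, $\min_{\alpha\in J}b^k_\alpha\leq C(T_k^{-1}+\|b^k_N\|)\to0$.
\end{proof}

\begin{lem}\label{cylinder}
We have $\pi_k\bigl(a^k_J-\mu(a^k_J)\delta\bigr)\to0$.
\end{lem}
\begin{proof}
By \eqref{local}, \eqref{small} and \eqref{radical}, it suffices to show that $d(b^k)B(a^k,\alpha)\to0$ for $\alpha\in J$. By \eqref{affroots}, there are arbitrarily large $t>0$ for which $\rho=\alpha+t\delta$ is a root. Fix one. The inequality $B(s_\rho a^k,b^k)\leq0$ and \eqref{identities} give
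$$-2B(a^k,\rho)B(b^k,\rho)\leq h(x).$$
Since $-B(b^k,\rho)\geq t\,d(b^k)\geq0$, we get $2t\,d(b^k)B(a^k,\rho)\leq h(x)$, whatever the sign of $B(a^k,\rho)$. This says that
$$d(b^k)B(a^k,\alpha)\leq\frac{h(x)}{2t}+t\,d(a^k)d(b^k).$$
Letting $k\to\infty$ and then $t\to\infty$, we obtain $\limsup_k d(b^k)B(a^k,\alpha)\leq0$ for each $\alpha\in J$. On the other hand,
$$\sum_{\alpha\in J}\delta_\alpha\,d(b^k)B(a^k,\alpha)=-d(a^k)d(b^k)\to0 .$$
Hence every term tends to $0$.
\end{proof}

By Lemma \ref{bJ}, the sequence $(b^k)$ is bounded. Since $\|\pi_k\alpha\|=|B(b^k,\alpha)|$, the sequence $(\pi_k)$ is bounded too. We may assume that $b^k\to b$ and $\pi_k\to\pi$.

\subsection{The remaining components}

\begin{lem}\label{isotropic}
We have $a\in\cC_M\cap Q$, and $B(a^k,v)\to B(a,v)$ for $v\in V_M$.
\end{lem}
\begin{proof}
The convergence holds because $L$ is orthogonal to $M$ and $a^k_N\to0$. For the same reason, $(ga^k)_M\to ga$ for each $g\in W_M$. Hence $a\in\cC_M$, and $B(a,a)\leq0$.

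For the reverse inequality, choose $c^k\in W_La^k$ with $h(c^k)\leq h(a^k)$ and with $h(c^k)$ close to the infimum of $h$ on this orbit. The formula $h(s_\alpha c^k)=h(c^k)-2B(c^k,\alpha)h(\alpha)$ shows that we can arrange $c^k_\alpha B(c^k,\alpha)\leq1/k$ for all $\alpha\in L$. The coordinates of $c^k$ outside $L$ are those of $a^k$. Consider
$$0=B(c^k,c^k)=\sum_{\alpha\in\Delta}c^k_\alpha B(c^k,\alpha).$$
A term with $\alpha\in N$ is at most $(a^k_\alpha)^2$, which tends to $0$. The terms with $\alpha\in M$ add up to $B(a^k_M,a^k)$, which tends to $B(a,a)$. Therefore $B(a,a)\geq0$.
\end{proof}

The next lemma is the analogue of Masur's criterion. Step 1 of its proof uses descending sequences, which are studied in detail in \cite{fu}; we include the short argument that we need.

\begin{lem}\label{recurrent}
Suppose that $M=\Delta$ and that every $W$-translate of $a$ has support $\Delta$. Then $x\in\cE$.
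\end{lem}
\begin{proof}
In this case $a^k\to a$, $\pi a=x$, and $a+b=\lim u^k\in\cK$. Clearly $\pi(\cC)\subset\cC$. For a root $\rho$, the vector $\pi\rho$ is the limit of $T_k^{-1}w_k\rho$ with $T_k\to\infty$. Hence
\begin{equation}\label{piroot}
\pi\rho\in\cC\cup(-\cC),\qquad h(\pi\rho)=-B(b,\rho).
\end{equation}

\emph{Step 1: a descending sequence.} An isotropic vector of $\cK$ is orthogonal to its support. This support cannot be $\Delta$, since $\Delta$ is not affine. In particular, no translate of $a$ lies in $\cK$.

Define $v^0=a$ and $v^i=s_{\gamma_i}v^{i-1}$, where $\gamma_i\in\Delta$ maximizes $B(v^{i-1},\gamma_i)$. This maximum is positive. The coordinates of $v^i$ are nonnegative and nonincreasing, so $v^i$ converges to some $v^\infty\in Q$, and $B(v^{i-1},\gamma_i)\to0$. By maximality, $v^\infty\in\cK$.

We claim that every simple root occurs among the $\gamma_i$. If one does not, then $v^\infty\neq0$. The support of $v^\infty$ is not $\Delta$, so some $\beta$ outside the support is adjacent to it. Then $B(v^\infty,\beta)<0$, so $\gamma_i\neq\beta$ for large $i$. The coordinate $v^i_\beta$ is thus eventually constant, and it is positive by hypothesis. This contradicts $v^\infty_\beta=0$.

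Put $\rho_i=s_{\gamma_1}\cdots s_{\gamma_{i-1}}\gamma_i$. Then $B(a,\rho_i)=B(v^{i-1},\gamma_i)>0$. Each $\rho_i$ is positive. Indeed, the first negative one would equal $-\rho_{i'}$ for some $i'<i$, and would pair negatively with $a$. Since $a+b\in\cK$, it follows that $B(b,\rho_i)<0$. So $\pi\rho_i\in\cC\setminus\{0\}$ by \eqref{piroot}.

\emph{Step 2: a partition of the roots $\rho_i$.} Write $x=y_1+\dots+y_r$, where the $y_j$ span distinct extreme rays of $\cC$. Since $x$ is isotropic, Proposition \ref{known} (i) gives $B(y_j,y_{j'})=0$ for all $j,j'$. The vectors $\pi_k^{-1}y_j\in\cC$ add up to $a^k$, so they are bounded. We may assume that they converge to vectors $f_j\in\cC$. Then
$$a=\sum_jf_j,\qquad \pi f_j=y_j,\qquad B(f_j,f_{j'})=0 .$$

Let $\rho$ be one of the $\rho_i$. There is $j$ with $B(f_j,\rho)>0$. The vector
$$\pi(s_\rho f_j)=y_j-2B(f_j,\rho)\,\pi\rho$$
lies in $\cC$, and $y_j$ is extreme. Hence $\pi\rho\in\R_{>0}y_j$. In particular $j$ is unique, and we call it the \emph{class} of $\rho$. For $j'\neq j$, uniqueness gives $B(f_{j'},\rho)\leq0$, while $B(f_{j'},s_\rho f_j)\leq0$ gives $B(f_{j'},\rho)\geq0$. Thus $B(f_{j'},\rho)=0$.

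\emph{Step 3: roots of different classes are orthogonal.} Let $\rho$ and $\rho'$ have classes $j\neq j'$. By extremality, a linear combination of $y_j$ and $y_{j'}$ lies in $\cC$ only if both coefficients are nonnegative. By \eqref{piroot}, the vector
$$\pi(s_\rho\rho')=\pi\rho'-2B(\rho,\rho')\,\pi\rho$$
lies in $\cC\cup(-\cC)$, so $B(\rho,\rho')\leq0$. On the other hand,
$$\pi(s_\rho s_{\rho'}f_{j'})=y_{j'}-2B(f_{j'},\rho')\,\pi\rho'+4B(f_{j'},\rho')B(\rho,\rho')\,\pi\rho$$
lies in $\cC$, so $B(\rho,\rho')\geq0$.

\emph{Step 4: conclusion.} Let $U_j$ be the span of the roots of class $j$. These subspaces are pairwise orthogonal, and each is stable under every $s_{\rho_i}$. We have $\gamma_i=s_{\rho_1}\cdots s_{\rho_{i-1}}\rho_i$. By Step 1, every simple root therefore lies in some $U_j$. Since $\Delta$ is connected, they all lie in the same $U_j$. Then $\pi(V)=\R y_j$, so $x=\pi a$ spans an extreme ray of $\cC$. Hence $x\in\cE$.
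\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $z^k=\sum_J\mu(a^k_J)\delta_J\in\cC_L$, where $J$ runs over the components of $L$. Assertions (i) and (iii) are contained in Lemmas \ref{thick} and \ref{isotropic}. For (ii), we write
$$x-\pi_k(a+z^k)=\pi_k(a^k_L-z^k)+\pi_k(a^k_M-a)+\pi_k(a^k_N).$$
The first term tends to $0$ by Lemma \ref{cylinder}, and the others tend to $0$ because $(\pi_k)$ is bounded. Assertion (iv) follows from Lemma \ref{thick} if $M\neq\Delta$, and from Lemma \ref{recurrent} if $M=\Delta$.
\end{proof}

\section{A proof of Theorem \ref{main} : the general case}\label{general}

Let $I\subset\Delta$. We call $x\in V_I$ \emph{$I$-admissible} if $\theta_\Sigma(wx)\in\Theta_\Sigma$ for all $w\in W_I$ and all families $\Sigma$ of edges in $I$ for which this phase is defined. Here $\Theta_\Sigma$ is always formed with the whole root system $\Phi$. Admissibility is preserved by $W_I$ and by nonzero scalars. It is also preserved when $I$ is replaced by a subset containing the support of $x$.

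Let $\cS$ be the closure of the $W$-orbit of the set of split vectors. Let $\cS'$ be defined in the same way, using only the split vectors that are admissible with respect to their own support. Both are closed $W$-invariant cones, and Proposition \ref{join} shows that $\cS'\subset\cE$.

\begin{prop}\label{density}
Let $I\subset\Delta$ and $x\in\cC_I\cap Q$. Then $x\in\cS$. If $x$ is $I$-admissible, then $x\in\cS'$.
\end{prop}
\begin{proof}
We use induction on $|I|$; the case $I=\emptyset$ is trivial. Suppose first that some $W_I$-translate of $x$ has support different from $I$. Then the inductive hypothesis applies to that translate, and we are done. So assume that $x$ has support $I$. We may also assume that $x$ is not split. Then some component $J_0$ of $I$ satisfies $x_{J_0}\notin\cE_{J_0}$, and $J_0$ is indefinite.

Every component of $I$ is affine or indefinite. We apply Proposition \ref{key} to $x_J$ in each indefinite component $J$ in turn, with one common sequence $(T_k)$. For an affine component $J$, we take $L=J$, $M=\emptyset$, $w_k=1$ and $z^k=T_kx_J$. Taking unions, products and sums over the components, we obtain orthogonal subsets $L,M\subset I$, elements $w_k\in W_I$, and vectors $a\in\cC_M\cap Q$ and $z^k\in\cC_L$ satisfying (i)--(iii) of Proposition \ref{key}. Put $I'=L\cup M$ and $y^k=a+z^k\in\cC_{I'}\cap Q$. By (iv) for $J_0$, each $y^k$ has a $W_I$-translate with support different from $I$.

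We claim that if $x$ is $I$-admissible, then $y^k$ is $I'$-admissible. Let $w\in W_{I'}$, and let $\Sigma$ be a family of edges in $I'$. An affine set contains no hyperbolic edge, so each $\sigma\in\Sigma$ lies in $M$, and $w^{-1}p_\sigma\in V_M$. By (iii),
$$B(wy^k,p_\sigma)=B(a,w^{-1}p_\sigma)=\lim_{m\to\infty}B(T_m\,ww_m^{-1}x,\,p_\sigma).$$
If $\theta_\Sigma(wy^k)$ is defined, it is therefore the limit of the phases $\theta_\Sigma(ww_m^{-1}x)\in\Theta_\Sigma$. This proves the claim.

If $I'\neq I$, the inductive hypothesis applies to $y^k$. If $I'=I$, the first paragraph applies to $y^k$. In both cases $y^k\in\cS$, and $y^k\in\cS'$ if $x$ is $I$-admissible. Since $T_k^{-1}w_ky^k\to x$, the same is true of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Sigma$ is not resonant, then $\Theta_\Sigma=\T_\Sigma$ is a point, by Lemma \ref{theta}. So, by Lemma \ref{F}, the right side of the formula in (b) consists of the points $\widehat x$ such that $x\in\cC\cap Q$ is nonzero and $\Delta$-admissible. It contains $E$ by Lemma \ref{theta} and the invariance of $E$. It is contained in $E$ by Proposition \ref{density}, since $\cS'\subset\cE$. This proves the formula, and (a) is a special case.

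If $\Theta_\Sigma=\T_\Sigma$ for all resonant $\Sigma$, the formula gives $E=F$. Conversely, the vectors $\sum_{\sigma\in\Sigma}t_\sigma q_\sigma$ with $t_\sigma>0$ lie in $\cC\cap Q$, and their phases fill $\T_\Sigma$. Hence $E=F$ implies $\Theta_\Sigma=\T_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Let $X$ be the set of $x\in\cC$ for which there is $y\in\cE$ with $y-x\in\cC$ and $\lambda x-y\in\cC$. It is $W$-invariant, and it is closed because $\|y\|\leq\lambda\|x\|$. By Proposition \ref{density}, it suffices to show that $X$ contains every nonzero split vector $x$.

Let $\Sigma$ be as in Proposition \ref{join}. We may assume that $x_\sigma\in\R_{>0}q_\sigma$ for $\sigma\in\Sigma$. By multiplying each $x_\sigma$ by a suitable number in $[1,e^{2\ell_\sigma}]$, we obtain a split vector $y$ with any prescribed phase. We prescribe a phase in the nonempty set $\Theta_\Sigma$. Then $y\in\cE$ by Proposition \ref{join}, and $y-x$ and $\lambda x-y$ lie in $\cC$. Thus $x\in X$.

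Finally, let $x$ lie in the relative interior of a face of $\cC$ contained in $Q$. Since $(y-x)+(\lambda x-y)=(\lambda-1)x$, the vector $y-x$ lies in this face. Hence $y$ lies in its relative interior.
\end{proof}

\section{A proof of Theorem \ref{examples}}\label{sec:examples}

Both examples have exactly two hyperbolic edges $\sigma_i=\{\alpha_i,\beta_i\}$, $i=1,2$. They are orthogonal, and $B(\alpha_i,\beta_i)=-3/2$. Their common length is $\ell=2\log\varphi$, where $\varphi=(1+\sqrt5)/2$. So $\Sigma=\{\sigma_1,\sigma_2\}$ is the only resonant family. We write
$$p_i=\varphi\alpha_i+\varphi^{-1}\beta_i,\qquad q_i=\varphi^{-1}\alpha_i+\varphi\beta_i .$$
The torus $\T_\Sigma$ is the circle $\R/2\ell\Z$, and $\theta_\Sigma(v)=\log|B(v,p_1)/B(v,p_2)|$.

\subsection{The case (a)}
Let $\Delta=\{\alpha_1,\beta_1,\alpha_2,\beta_2,\gamma\}$ and $I=\sigma_1\cup\sigma_2$, with $B(\gamma,\alpha)=-2$ for all $\alpha\in I$. The space $V_I$ has signature $(2,2)$. Its orthogonal complement is spanned by $\gamma-4\sum_{\alpha\in I}\alpha$, on which the quadratic form takes the value $33$. So $B$ has signature $(3,2)$.

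Let $\rho$ be a positive root whose phase is defined. Then $\rho\notin\Phi_{\sigma_1}\cup\Phi_{\sigma_2}$, so $t:=\rho_\gamma>0$. The orbit $W_I\rho$ consists of positive roots with the same $\gamma$-coordinate $t$. Let $\rho'$ be an element of this orbit with $|\rho'|_1$ minimal. Then $B(\rho',\alpha)\leq0$ for $\alpha\in I$. Since $B(\rho',\rho')=1$, we must have $B(\rho',\gamma)>0$, that is, $|\rho'_I|_1<t/2$.

Let $r\in\{p_1,q_1,p_2,q_2\}$. A direct calculation gives $B(\gamma,r)=-2\sqrt5$ and $|B(\alpha,r)|\leq\varphi\sqrt5/2$ for $\alpha\in I$. Hence
$$1-\frac\varphi8\leq\frac{-B(\rho',r)}{2\sqrt5\,t}\leq1+\frac\varphi8 .$$
The ratio of any two of the four numbers $B(\rho',r)$ is thus at most $(8+\varphi)/(8-\varphi)<1.6$. By \eqref{swap}, each $B(\rho,p_i)$ equals $B(\rho',p_i)$ or $B(\rho',q_i)$ times an integral power of $e^\ell$. Therefore
$$\Theta_\Sigma\subset\ell\Z+[-\log1.6,\ \log1.6]\pmod{2\ell\Z}.$$
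Since $\ell/2=\log\varphi>\log1.6$, the class of $\ell/2$ is not in $\Theta_\Sigma$. The vector $x=\varphi q_1+q_2$ lies in $\cC\cap Q$ and has phase $\ell/2$. So $\widehat x\in F\setminus E$. \qed

\subsection{The case (b)}
Let $\Delta=\sigma_1\cup\sigma_2\cup J$ with $J=\{\gamma_1,\gamma_2,\gamma_3\}$. Put $B(\gamma_i,\gamma_j)=-1$ for $i\neq j$ and $B(\gamma_i,\alpha_i)=-1/2$ for $i=1,2$. Let all other pairings between $J$ and $\sigma_1\cup\sigma_2$ vanish.

The form has signature $(2,1)$ on $V_J$, and its isotropic conic is inscribed in the triangle $\conv(J)$. By \cite[Theorem 1.2 (a)]{hmn}, or by Theorem \ref{main} (a), this conic is $E_J$. In particular,
$$y_t=t^2\gamma_1+\gamma_2+(t+1)^2\gamma_3\in\cE\qquad(t>0).$$
We have $\theta_\Sigma(y_t)=2\log t$, so $\Theta_\Sigma=\T_\Sigma$. By Theorem \ref{main} (b), $E=F$. \qed

\medskip

We close with two complements.

\begin{rem}
Suppose that there is no resonant family, and let $I\subset\Delta$. Applying Theorem \ref{main} (a) to $\Delta$ and to the components $J$ of $I$, we get
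$$\cE\cap V_I=\cC_I\cap Q=\sum_J\cE_J .$$
Thus the part of $E$ on the face $\conv(I)$ is the join of the sets $E_J$. In particular, it equals $E_I$ when $I$ is connected.
\end{rem}

\begin{rem}
In \cite{hlr,dhr} the simple roots are only required to be positively independent. Theorems \ref{main} and \ref{bounded} remain true in that setting, with $F=\widehat Q\cap\conv(E)$ and with the formula of Theorem \ref{main} (b) read as $E=F\setminus\bigcup_\Sigma W\cdot D_\Sigma$. Indeed, such a system is the image of one with linearly independent simple roots under an equivariant linear map which preserves the bilinear forms and is bijective on roots \cite[Section 1.4]{dyer}. This map kills no nonzero vector of the positive cone. Hence it carries the cone $\cE$ of the lift, and its convex hull, onto the corresponding cones of the given system. Isotropy and phases are defined through the bilinear form, so they are unchanged.
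\end{rem}

\begin{thebibliography}{99}

\bibitem{benoist}
Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. \textbf{26} (2000), 33--48.

\bibitem{cl}
H. Chen and J.-P. Labb\'e, \emph{Limit directions for Lorentzian Coxeter systems}, Groups Geom. Dyn. \textbf{11} (2017), 469--498; arXiv:1403.1502.

\bibitem{dyer}
M. Dyer, \emph{Imaginary cone and reflection subgroups of Coxeter groups}, Dissertationes Math. \textbf{545} (2019); arXiv:1210.5206.

\bibitem{dhr}
M. Dyer, C. Hohlweg and V. Ripoll, \emph{Imaginary cones and limit roots of infinite Coxeter groups}, Math. Z. \textbf{284} (2016), 715--780; arXiv:1303.6710.

\bibitem{fu}
X. Fu, J. Gu, M. Lyu, L. Reeves, L. Xu and S. Zhao, \emph{The dual of the Tits cone and dominance of Coxeter groups}, arXiv:2609.14093.

\bibitem{hmn}
A. Higashitani, R. Mineyama and N. Nakashima, \emph{Distribution of accumulation points of roots for type $(n-1,1)$ Coxeter groups}, Nagoya Math. J. \textbf{235} (2019); arXiv:1212.6617.

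\bibitem{hlr}
C. Hohlweg, J.-P. Labb\'e and V. Ripoll, \emph{Asymptotical behaviour of roots of infinite Coxeter groups}, Canad. J. Math. \textbf{66} (2014), 323--353; arXiv:1112.5415.

\bibitem{hpr}
C. Hohlweg, J.-P. Pr\'eaux and V. Ripoll, \emph{On the limit set of root systems of Coxeter groups acting on Lorentzian spaces}, arXiv:1305.0052.

\bibitem{hum}
J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Studies in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem{masur}
H. Masur, \emph{Hausdorff dimension of the set of nonergodic foliations of a quadratic differential}, Duke Math. J. \textbf{66} (1992), 387--442.

\end{thebibliography}

\end{document}
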